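\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathsf L}
\newcommand{\kk}{\mathsf k}
\newcommand{\rr}{\mathsf r}
\newcommand{\ee}{\mathsf e}
\newcommand{\NF}{\mathsf N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Oa}{O_{\mathrm a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Class groups of prime power exponent]{Sets of lengths and characterizations\\ of class groups of prime power exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}
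\keywords{Krull monoids, class groups, arithmetical characterizations, sets of lengths, zero-sum sequences, cross numbers}

\begin{abstract}
Let $H$ be a Krull monoid whose class group $G$ is finite and has prime divisors in all classes. It is conjectured that the system $\mathcal L(H)$ of sets of lengths determines $G$, apart from two pairs of small groups. We prove that, for every prime power $n$, all but finitely many finite abelian groups of exponent $n$ are determined by their systems of sets of lengths among all finite abelian groups.
\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{s1}

Let $H$ be a Krull monoid whose class group $G$ is finite and has prime divisors in all classes. Rings of integers of number fields provide the classical examples. The set of lengths $\LL(a)$ of an element $a\in H$ consists of all $k$ such that $a$ is a product of $k$ atoms, and $\mathcal L(H)=\{\LL(a)\mid a\in H\}$ is the system of sets of lengths of $H$. It coincides with the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$. The Characterization Problem asks whether $G$ can be recovered from it.

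\smallskip
\begin{enumerate}
\item[] Let $G$ and $G'$ be finite abelian groups with Davenport constant $\mathsf D(G)\ge4$. Does $\mathcal L(G)=\mathcal L(G')$ imply $G\cong G'$?
\end{enumerate}
\smallskip

A positive answer is conjectured (\cite[Conjecture 6.7]{Ge16}; see \cite[Section 7.3]{GHK} for background). It has been confirmed for groups of rank at most two \cite{GS19} and for groups with $\mathsf D(G)\le 11$ \cite{GZ17}. In higher rank the main tool has been the set of minimal distances $\Delta^*(G)$. Building on \cite{GZ17}, Zhong \cite[Theorem 1.2]{Zh17} proved that if $\Delta^*(G)$ is not an interval, then $\mathcal L(G)$ determines the largest invariant factor of $G$ and its multiplicity, and determines $G$ if $G$ is homocyclic. This hypothesis forces $\rr(G)\le \exp(G)-3$, so it holds for only finitely many groups of any given exponent. For homocyclic groups Zhong later removed it, using cross numbers and refined elasticities: \cite{Zh18} treats $C_n^r$ if $r\le n-3$, or if $r\ge n-1$ and $n$ is a prime power, and \cite{Zh26} settles all groups $C_n^r$.

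Thus, for an exponent $n=p^a$ with $a\ge2$, these results characterize a single group of each large rank. We show that all groups of exponent $n$ and large rank are characterized.

\begin{theorem}\label{main}
For every prime power $n$ there is an $r_0(n)\in\N$ with the following property. Let $H$ and $H'$ be Krull monoids with finite class groups $G$ and $G'$, both having prime divisors in all classes. If $\exp(G)=n$, $\rr(G)\ge r_0(n)$, and $\mathcal L(H)=\mathcal L(H')$, then $G\cong G'$.
\end{theorem}

Nothing is assumed about $G'$ or about the multiplicities of the invariant factors of $G$. The theorem does not settle the full conjecture. Our proof is indirect and gives no value for $r_0(n)$, and we do not know how to extend Proposition \ref{structure} to groups having large rank at two different primes.

We use sets of lengths with large elasticity, with a large gap below the maximum, and with few elements near the minimum. Section \ref{s2} contains the background. In Section \ref{s3} we study the atoms which produce such sets of lengths. In Section \ref{s4} we use the denominators of their cross numbers, following an idea of \cite{Zh18}, to determine the number of invariant factors divisible by a given prime power whenever this number is large. The remaining invariant factors have to be detected by congruence conditions which we build into the sets of lengths. Section \ref{s5} provides the combinatorial lemma needed to read off these conditions, and Section \ref{s6} completes the proof.

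\section{Background on Krull monoids and zero-sum sequences}\label{s2}

We follow the notation of \cite{GHK}. For $a,b\in\Z$ we set $[a,b]=\{x\in\Z\mid a\le x\le b\}$. We write $\{x\}$ for the fractional part of a real number and $|u|$ for the $\ell^1$-norm of a vector.

\medskip\noindent
{\bf Zero-sum sequences.} Let $G$ be a finite abelian group. For a prime power $q$, let $\rr_q(G)$ be the number of invariant factors of $G$ divisible by $q$. For a sequence $S=g_1\cdot\ldots\cdot g_l$ over $G$, we denote by $|S|$ its length, by $\mathsf h(S)$ its largest multiplicity, and by $\kk(S)=\sum_i1/\ord(g_i)$ its cross number. Equal terms of a sequence are regarded as distinguishable when we speak of disjoint subsequences. The atoms over $G$ are the minimal zero-sum sequences, and those of the form $g^{\ord(g)}$ will be called \emph{pure powers}. If $\exp(G)\mid j$, then $S^j$ is a product of $j\kk(S)$ pure powers. A subset of $G$ is an \emph{LCN-set} if all atoms over it have cross number at least $1$. A \emph{drop} of an atom $A$ is an element of
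\[
j\kk(A)-\LL(A^j),\qquad\text{where }\exp(G)\mid j .
\]
If no drop of $A$ is negative, then $\supp(A)$ is an LCN-set.

For $H$ as in Section \ref{s1} we have $\mathcal L(H)=\mathcal L(G)$, and $\mathcal L(G)=\mathcal L(G')$ implies $\mathsf D(G)=\mathsf D(G')$ (\cite[Theorem 3.4.10 and Proposition 7.3.1]{GHK}). The constant $\mathsf d(G)=\mathsf D(G)-1$ satisfies $\mathsf d(G)\ge \mathsf d(K)+\mathsf d(G/K)$ for every subgroup $K$. If $G$ has invariant factors $n_i$, then $\mathsf d(G)\ge\sum_i(n_i-1)$, with equality for $p$-groups \cite{Ol}. We shall constantly use the obvious fact that if two zero-sum sequences differ in at most $c$ terms, then their maximal factorization lengths differ by at most $c$.

\begin{lemma}\label{extract}
Let $\exp(G)\mid n$, let $\Sigma^-,\Sigma^+\subset\N_0$, and let $\rho,\rho_0$ be rational. Suppose that for infinitely many $N$ we are given $L_N\in\mathcal L(G)$ with
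\[
\min L_N=N,\quad \max L_N=\rho N+\rho_0,\quad L_N-N\subset\Sigma^-,\quad \max L_N-L_N\subset\Sigma^+ .
\]
Then one of the following holds.
\begin{enumerate}
\item[(a)] There is an atom $W$ with $\kk(W)<1$ and $j-\LL(W^j)\subset\Sigma^+$ for all $j\in\N$.
\item[(b)] There are an $N$, a zero-sum sequence $B$ with $\LL(B)=L_N$, and an atom $A$ with $\kk(A)\ge\rho$ such that, for all multiples $j$ of $n$,
\[
\LL(BA^j)-N-j\subset\Sigma^-\quad\text{and}\quad \max\LL(B)+j\kk(A)-\LL(BA^j)\subset\Sigma^+ .
\]
In particular, $\LL(A^j)-j\subset\Sigma^-$ for all $j\in\N$, and all drops of $A$ lie in $\Sigma^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B_N$ with $\LL(B_N)=L_N$, together with a shortest and a longest factorization. Passing to a subsequence, we may assume that in each of the two the multiplicity of every atom is constant modulo $n$, and is either constant or strictly increasing. An atom $W$ with increasing multiplicity in the longest factorization satisfies $j-\LL(W^j)\subset\Sigma^+$ for all $j$, and hence $\kk(W)\le1$. Suppose that (a) fails. Then all these atoms have cross number $1$, so $\max L_N-\kk(B_N)$ is constant. Thus $\kk(B_N)-\rho N$ is constant, and some atom $A$ with increasing multiplicity in the shortest factorization has $\kk(A)\ge\rho$. Let $B=B_N$ be the first member of the subsequence. For large $N'$ we have $B_{N'}=BA^jC$, where both $N'-N-j$ and $\kk(C)$ lie in $\LL(C)$. This gives (b).
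\end{proof}

\medskip\noindent
{\bf Asymptotic conventions.} Assume that Theorem \ref{main} is false. Then there are a prime $p$ and sequences of finite abelian groups $G=G_\nu$ and $G'=G'_\nu$ such that
\[
\mathcal L(G)=\mathcal L(G'),\quad G\not\cong G',\quad \exp(G)\text{ is a fixed power of }p,\quad r=\rr(G)\to\infty .
\]
We keep these sequences for the rest of the paper and fix a free ultrafilter on the set of indices $\nu$. Objects depend on $\nu$ unless they are called fixed. Limits are taken along the ultrafilter, and statements are meant to hold on a set belonging to it. Thus a positive integer either tends to infinity or is bounded, and in the latter case it is constant. An estimate proved for every sequence of choices holds uniformly, since we may make the worst choice for each $\nu$. We write $a\gtrsim b$ for $b=O(a)$, and $a\asymp b$ if $a\gtrsim b\gtrsim a$.

Implied constants may depend on all fixed parameters. We write $\Oa$, and speak of \emph{absolute} constants, if they depend only on the two sequences of groups.

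A group $\Gamma\in\{G,G'\}$ is called \emph{nearly primary} if its exponent is bounded, its $p$-component has bounded index, and $\rr_p(\Gamma)=r+O(1)$. This holds for $G$, and Proposition \ref{ranks} will show that it holds for $G'$. Until this is shown we set $n=\exp(G)$, and afterwards $n=\operatorname{lcm}(\exp(G),\exp(G'))$. Note that $\mathsf D(G')=\mathsf D(G)=\Oa(r)$.

\section{Atoms whose powers have few lengths}\label{s3}

\centerline{\it Throughout this section, $\Gamma$ is nearly primary and $\rr_q=\rr_q(\Gamma)$.}
\medskip

Fix a power $m$ of $p$ with $\rr_m\to\infty$ and $\rr_{pm}<\rr_m$. Let $m=q_1>q_2>\dots>q_t\ge p$, where $q_2,\dots,q_t$ are the powers $q<m$ of $p$ with $\rr_q-\rr_{pq}\to\infty$. For fixed $\Delta_1,\dots,\Delta_t\in\N$ we set
\[
b_1=\rr_m-\Delta_1,\qquad b_i=\rr_{q_i}-\rr_{q_{i-1}}-\Delta_i\quad(i\ge2),\qquad b=(b_1,\dots,b_t).
\]
We consider two cases. In the \emph{exact case} we take $\Delta_1=1$. In the \emph{free case} we suppose that $\rr_m-\rr_{pm}\to\infty$, and $\Delta_1$ is at our disposal. In both cases $\rr_{pm}\le b_1$.

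The group $\Gamma$ contains independent elements $z$ of order $m$ and $g_{i,a}$ of order $q_i$, where $i\in[1,t]$ and $a\in[1,b_i]$. Let $y=z+\sum g_{i,a}$ and $\xi(j)=(\{-j/q_i\})_{i\in[1,t]}$. Apart from pure powers, the atoms over these elements are
\[
W_j=y^jz^{m-j}\prod_{i,a}g_{i,a}^{\,q_i\xi_i(j)}\quad(j\in[1,m-1]),\qquad\text{and}\qquad \kk(W_j)=1+\xi(j)\cdot b .
\]
Let $\cU^+\subset\N_0^t$ be the set of all sums $\sum_l\xi(j_l)$ with $m\mid\sum_lj_l$, and let $\cU^-\subset\N_0^t$ be the monoid generated by the vectors $j\xi(1)-\xi(j)$ with $j\in[2,m]$. Then $\LL(W_1^j)-j\subset\cU^-\cdot b$ for all $j$, and the drops of $W_1$ lie in $\cU^+\cdot b$. The support of a vector in $\cU^+$ is an initial segment of $[1,t]$, and the generators of $\cU^-$ have full support. Moreover,
\begin{equation}\label{size}
|u|=\Oa(u\cdot b/b_1)\ \text{ for }u\in\cU^+,\qquad |u|=\Oa(u\cdot b/r)\ \text{ for }u\in\cU^- .
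\end{equation}
We also note that $\xi(j)+\xi(1-j)=\xi(1)$. Consequently, if $m\mid n_0$ and $f$ is a subadditive real function on $\Z/n_0\Z$, then
\begin{equation}\label{average}
\begin{aligned}
f(1)&\le\frac1{n_0}\sum_j\big(f(j)+f(1-j)\big)\\
&=\xi(1)\cdot b+\frac1{n_0}\sum_j\big(f(j)+f(-j)-s(j)\big),
\end{aligned}
\end{equation}
where $s(j)=(\xi(j)+\xi(-j))\cdot b=\sum_{q_i\nmid j}b_i$.

Let $\Theta$ be a constant that is large compared with the finitely many absolute constants occurring in the paper. We always choose $b$ with the following properties.
\begin{enumerate}
\item[(G1)] If $u\in\Z^t$ and $0<|u|\le\Theta$, then $|u\cdot b|>\Theta$.
\item[(G2)] Every nonzero integer $u\cdot b+u_0$ with $u\in\Z^t$ and $|u|,|u_0|\le\Theta$ has $p$-adic valuation $O(1)$ in the free case and $O(\log b_1)$ in the exact case.
\end{enumerate}
For (G2), the $p$-adic limits of the $b_i$ at our disposal have to avoid finitely many affine hyperplanes. This can be arranged within any prescribed residue classes by fixing residues modulo a high power of $p$. Then (G1) holds if those of $\Delta_t,\Delta_{t-1},\dots,\Delta_1$ that are at our disposal increase rapidly enough.

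The first lemma adapts the $p$-adic argument behind Ward's bound for divisible codes \cite{Wa}. Let $F$ be a finite abelian $p$-group with a generating family $X$. Choose $X\supset E_1\supset E_2\supset\cdots$ such that $(p^{h-1}x)_{x\in E_h}$ is a basis of $p^{h-1}F/p^hF$, and for $x\in E_1$ let $h(x)$ be the largest $h$ with $x\in E_h$. By expanding digit by digit, we see that every $c\in F$ has a unique \emph{normal form}
\[
c=\sum_{x\in E_1}a_x(c)\,x\qquad\text{with}\qquad a_x(c)\in[0,p^{h(x)}-1].
\]

\begin{lemma}\label{ward}
Let $f$ be an integral linear combination of the functions $a_x$, let $c_1,\dots,c_k\in F$, and let $\mathcal V$ be a finite set of nonzero integers which contains $f(\sum_{i\in I}c_i)$ for all nonempty $I\subset[1,k]$. Then $k\le C|\mathcal V|\beta$, where $\beta=1+\sum_{v\in\mathcal V}\mathsf v_p(v)$ and $C$ depends only on $p$ and $\exp(F)$.
\end{lemma}

\begin{proof}
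A map from $\{0,1\}^k$ to an abelian group has a unique multilinear expansion, and hence a degree. On $p$-periodic functions $\Z\to\Z$, the $p$-th power of the difference operator vanishes modulo $p$. Newton's formula therefore shows: if $P\colon\{0,1\}^k\to\Z/p\Z$ has degree $d$, then its least nonnegative residue, read modulo $p^\alpha$, has degree at most $p\alpha d$.

Let $c(\theta)=\sum\theta_ic_i$ for $\theta\in\{0,1\}^k$. Subtracting the contribution of the first $h-1$ digits from $c(\theta)$ gives a map to $p^{h-1}F$, and modulo $p$ the $h$-th digits are homomorphic images of this map. By induction on $h$, all digits have, modulo $p$, a degree bounded in terms of $\exp(F)$. Hence $f(c(\theta))$ has degree at most $C\beta$ modulo $p^\beta$. The function $\prod_{v\in\mathcal V}(f(c(\theta))-v)$ is nonzero modulo $p^\beta$ exactly at $\theta=0$, and so it has degree $k$.
\end{proof}

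Let $A$ be an atom over any finite abelian group, and let $X=\supp(A)$. We denote by $F$ the quotient of $\Z^X$ by the subgroup generated by the atoms of cross number $1$, by $[S]\in F$ the class of a sequence $S$ over $X$, and by $\cQ$ the kernel of $F\to\langle X\rangle$. A similar group is used in \cite[Section 3]{Zh26}, and the next lemma is a form of the argument in \cite[Lemma 3.7]{Zh18}.

\begin{lemma}\label{layer}
Let $A$ be an atom over a finite abelian group $\Gamma'$, and suppose that every nonzero drop of $A$ is at least $\gamma>0$. If $q$ is a power of a prime $p'$ with $\rr_q(\Gamma')\le\gamma$, then $q/p'$ annihilates the $p'$-component of $\cQ$.
\end{lemma}

\begin{proof}
Let $j$ be the product of $q/p'$ and the part of $\exp(\Gamma')$ prime to $p'$. The elements $jx$ with $x\in X$ generate a $p'$-group of rank at most $\gamma$, which is generated by at most $\gamma$ of them. Hence their relations are generated by relations involving at most $\gamma+1$ elements. So $j\cQ$ lies in the subgroup generated by the classes of zero-sum sequences $B$ with $1\le|\supp(B)|\le\gamma+1$ that contain no pure power. For such a $B$ write $\prod_{x\in\supp(B)}x^{\ord(x)}=BB'$. Factorizations of $B$ and $B'$ yield a drop that is at most $\gamma-1$, and hence zero. As $X$ is an LCN-set, all their atoms have cross number $1$. Thus $[B]=0$.
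\end{proof}

Now let $A$ be an atom over $\Gamma$. We apply normal forms to the $p$-component of $F$, generated by the projections of the elements of $X$. For $c\in F$ let $\NF(c)=\prod_xx^{a_x}$ be the sequence over $X$ given by the normal form of the projection of $c$. By uniqueness, no nonempty subsequence of $\NF(c)$ has class zero.

\begin{proposition}\label{structure}
Let $A$ be an atom over $\Gamma$ such that $\LL(A^j)-j\subset\cU^-\cdot b$ for every fixed $j$ and every nonzero drop of $A$ is at least $b_1/2$.
\begin{enumerate}
\item There is a subadditive function $\ee$ on $\cQ$, vanishing at $0$ and positive elsewhere, such that $\max\LL(B)=\kk(B)-\ee([B])$ for all zero-sum sequences $B$ over $X$ with $\mathsf h(B)=\Oa(1)$. For $c\in\cQ$, both $n\ee(c)$ and $\ee(c)+\ee(-c)$ are drops of $A$ of the form $u\cdot b$ with $u\in\Z^t$ and $|u|=\Oa(1)$.
\item Every $c\in F$ equals $[\NF(c)D_c]$ for some $D_c$ with $|D_c|=\Oa(1)$. For all $c,c'\in F$, the sequence $\NF(c')D_c$ has only $\Oa(1)$ disjoint nonempty zero-sum subsequences.
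\item $\cQ$ is a $p$-group. Its rank is $O(1)$ in the free case and $O(\log b_1)$ in the exact case.
\item Write $\ee(j)=\ee(j[A])$. If $m\nmid j$, then $\ee(j)+\ee(-j)\le s(j)+\rr(\cQ)+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $\mathsf h(B)=\Oa(1)$ and $l\in\LL(B)$. Since $B^n$ divides $A^j$ for a multiple $j=\Oa(1)$ of $n$, the number $n(\kk(B)-l)$ is a drop and a difference of two elements of $\LL(A^j)$. By \eqref{size} it has the form $u\cdot b$ with $|u|=\Oa(1)$. Atoms of cross number $1$ have length at most $n$. So adding or removing one changes $\kk(B)-\max\LL(B)$ by at most $n$, and by (G1) not at all. Any two sequences in the same class are connected by such steps, and the multiplicities stay absolutely bounded if we remove pure powers along the way. This defines $\ee$. The other assertions follow; for $\ee(c)+\ee(-c)$, use a representative of $c$ and its complement in a product of pure powers.

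2. By Lemma \ref{layer}, $\cQ$ is a $p$-group. So the part of $F$ prime to $p$ has order $\Oa(1)$, which gives $D_c$. Every atom of cross number $1$ in $\NF(c')D_c$ meets $D_c$. If there are $l$ disjoint atoms of larger cross number, then their partial products give $l$ distinct drops as in 1, whence $l=\Oa(1)$.

3. By 1 and 2, for $c\in\cQ\setminus\{0\}$ the number $n\kk(\NF(c))$ is a nonzero integer $u\cdot b+u_0$ with $|u|,|u_0|=\Oa(1)$. Apply Lemma \ref{ward} to a basis of $\cQ$, and use (G2).

4. Let $h=\mathsf v_p(j)+1$. The sequence $\NF(j[A])$ is supported on $E_h$, so $\ee(j)+\ee(-j)\le|E_h|+O(1)$. Finally, $|E_h|=\rr_{p^h}(F)\le\rr_{p^h}+\rr(\cQ)$ and $\rr_{p^h}=s(j)+O(1)$.
\end{proof}

\section{The unbounded ranks}\label{s4}

We keep the notation of Section \ref{s3} and let $\{\Gamma,\Gamma'\}=\{G,G'\}$. An atom $A$ over either group is called \emph{admissible} if $\LL(A^j)-j\subset\cU^-\cdot b$ for all $j$ and all its drops lie in $\cU^+\cdot b$. An atom is called \emph{short} if it satisfies Lemma \ref{extract}(a) with $\Sigma^+=\cU^+\cdot b$. A short atom $W$ over a group of exponent $M$ satisfies
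\begin{equation}\label{short}
0\ne M-M\kk(W)\in\cU^+\cdot b ,
\end{equation}
so it can exist only if $M>b_1$. In particular, there is none over $\Gamma$.

\begin{lemma}\label{transfer}
If there is no short atom over $\Gamma'$, then there is an admissible atom $A'$ over $\Gamma'$ with $n(\kk(A')-1)=u\cdot b$, where $u\in\Z^t$, $|u|=\Oa(1)$, and $u_1$ has order $m$ in $\Z/n\Z$.
\end{lemma}

\begin{proof}
Let $A$ be an admissible atom over $\Gamma$ of maximal cross number. Then $\ee(1)=\kk(A)-1\ge\xi(1)\cdot b$, because $W_1$ is admissible. Lemma \ref{extract}, applied to the sets $\LL(A^N)$ with $N$ divisible by both exponents, gives an admissible atom $A'$ over $\Gamma'$ with $\kk(A')\ge\kk(A)$. Applying it to $A'$ in the opposite direction, we see that $\kk(A')=\kk(A)$. Write $n\ee(1)=u\cdot b$.

By Lemma \ref{layer} we have $m[A]=0$. Let $j=m/p$. By \eqref{average} and Proposition \ref{structure}, $\ee(j)+\ee(-j)=b_1+O(\log b_1)$. Hence, by \eqref{size},
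\[
\ee(j)+\ee(-j)=u^0\cdot b\quad\text{and}\quad n\ee(\pm j)=u^{\pm}\cdot b
\]
with nonzero, absolutely bounded $u^0,u^\pm\in\cU^+$ and $u_1^0=1$. By (G1), $u_1^++u_1^-=n$, and so $0<u_1^+<n$. Since $j\ee(1)-\ee(j)=\max\LL(A^j)-j\in\cU^-\cdot b$, (G1) gives $ju_1\equiv u_1^+\not\equiv0\pmod n$. In the same way, $mu_1\equiv0\pmod n$.
\end{proof}

\begin{proposition}\label{ranks}
The group $G'$ is nearly primary. If $q$ is a fixed prime power such that $\rr_q(G)$ or $\rr_q(G')$ is unbounded, then $\rr_q(G)=\rr_q(G')$.
\end{proposition}

\begin{proof}
First let $\Gamma=G$. We work in the free case and prescribe $p\nmid b_1$ and $n\mid b_i$ for $i\ge2$. If there is no short atom over $G'$, then Lemma \ref{transfer} gives an admissible atom $A'$ whose cross number has denominator $m$. So $m$ divides the order of $[A']$, and Lemma \ref{layer} shows that $\rr_m(G')>b_1=\rr_m(G)-O(1)$.

Let $m^*$ be $1$ or a power of $p$ belonging to the free case. Suppose that short atoms can be excluded for all $m\le m^*$ belonging to the free case. Then $G'$ has a subgroup $K$ isomorphic to a subgroup of bounded index in $\{g\in G\mid m^*g=0\}$. Since $G$ and $K$ are $p$-groups,
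\begin{equation}\label{davenport}
\mathsf d(nG')\le\mathsf d(G'/K)\le\mathsf d(G)-\mathsf d(K)=O\big(1+\rr_{pm^*}(G)\big).
\end{equation}
Let $M=\exp(G')$. By \eqref{short} we may take for $m^*$ the largest power of $p$ with $\rr_{m^*}(G)/M\to\infty$, or $m^*=1$ if there is none. If $M$ is bounded, it follows that $G'/K$ has bounded order. Then $G'$ is nearly primary, and $\rr_q(G')=\rr_q(G)+O(1)$ for all $q$.

Assume to the contrary that $M\to\infty$. Then $\mathsf d(nG')=O(M)$, which shows that only boundedly many invariant factors of $G'$ exceed any given fixed multiple $\delta M$ of $M$. We show that short atoms can be excluded for $\rr_m(G)\asymp M$ as well. Then \eqref{davenport} applies to the largest $m^*$ with $\rr_{m^*}(G)\gtrsim M$ (again $m^*=1$ if there is none), and gives $\mathsf d(nG')=o(M)$, which is absurd.

Choose a short atom $W$ with minimal support, and with minimal cross number among the short atoms with this support. For $j\le b_1$ we have $\LL(W^j)=\{j\}$, and so every atom of cross number less than $1$ that divides $W^j$ is short. If a pure power divided $W^{b_1}$, we would get $b_1\kk(W)\ge1+(b_1-1)\kk(W)$, which is false. Hence every $x\in\supp(W)$ has multiplicity less than $\ord(x)/b_1=\Oa(1)$ in $W$.

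We claim that $|\supp(W)|=\Oa(1)$. Let $\delta>0$ be a small absolute constant. There is a $k=\Oa(1)$ such that the $(k+1)$-st largest invariant factor $f$ of $G'$ is at most $\delta^{k'}M$, where $k'=2$. Then $|fG'|\le(M/f)^k$. By the pigeonhole principle, any $2k$ elements of $G'$ satisfy a nontrivial relation whose coefficients have absolute value at most $f(M/f)^{1/2}\le\delta M$. Suppose that $|\supp(W)|>2k$. Take such a relation $c$ on a proper subset of $\supp(W)$, and multiply it by the least common multiple of the multiplicities in $W$. Add to $c$ and to $-c$ the least multiples of $W$ that make them nonnegative. This gives $W^j=S_1S_2$ with $1\le j=\Oa(\delta M)\le b_1$, where $S_1$ and $S_2$ are zero-sum sequences with smaller support than $W$. One of their $j$ atoms has cross number less than $1$, contradicting the choice of $W$.

Thus $M\kk(W)=\Oa(1)$. By \eqref{size} and \eqref{short} we get $u\cdot b=M+\Oa(1)$ for some $u\ne0$ with $|u|=\Oa(1)$. This is impossible if $\Delta_t,\dots,\Delta_1$ increase rapidly enough. Hence $M$ is bounded.

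Now both groups are nearly primary. Let $\Gamma$ be either of them, and consider the exact case. Let $A'$ and $u$ be as in Lemma \ref{transfer}, and let $j=m/p$. If $\rr_m(\Gamma')\le b_1$, then $j[A']=0$ by Lemma \ref{layer}. By Proposition \ref{structure} it follows that $j(\kk(A')-1)=\max\LL(A'^j)-j\in\cU^-\cdot b$, and (G1) gives $n\mid ju_1$, a contradiction. So $\rr_m(\Gamma')\ge b_1+1=\rr_m(\Gamma)$. If $\rr_q(\Gamma)\to\infty$, apply this to the largest power $m$ of $p$ with $\rr_m(\Gamma)=\rr_q(\Gamma)$. We obtain $\rr_q(\Gamma')\ge\rr_q(\Gamma)$, and equality follows by symmetry.
\end{proof}

\section{A combinatorial lemma}\label{s5}

This section does not use the asymptotic conventions. Let $\Omega$ be a finite set which is partitioned into \emph{classes}, and let $l,o'\in\N$. A \emph{coset} is the set of all maps $\sigma\colon\Omega\to[0,l]$ for which the number of elements of each class in each of the fibres over $1,\dots,l$ is prescribed modulo $o'$. A \emph{move} at $\sigma$ is a change of some values of $\sigma$ that stays in the coset. A function on a coset has \emph{degree at most $d$} if, for every $\sigma$ and all moves $M_1,\dots,M_k$ at $\sigma$ with disjoint supports, the induced function on $\{0,1\}^k$ has degree at most $d$.

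\begin{lemma}\label{core}
For all $c,c'\in\N$ there are $c^*=c^*(c)$ and $w_0=w_0(c,c')$ with the following property. Let $l,o,o',d\le c$, let $\Pi$ be a set of cardinality $w\ge w_0$, and let $\Omega$ have at most $w^2$ elements and at most $c$ classes, each of cardinality at least $c^*$. Suppose we are given at most $c'$ maps $\eps$, each from a coset to the set of subsets of $\Pi$, such that{\rm:}
\begin{enumerate}
\item[(a)] $o$ divides $|\eps(\sigma)|$ for all $\eps$ and $\sigma$.
\item[(b)] For all $\eps$ and $\pi\in\Pi$, the indicator function of $\pi\in\eps(\sigma)$ has degree at most $d$.
\item[(c)] Every $E\subset\Pi$ with $o\mid|E|$ equals $\eps(\sigma)$ for some $\eps$ and $\sigma$ such that no $\sigma'$ in the coset, obtained from $\sigma$ by changing values to $0$, satisfies $\eps(\sigma')\supsetneq E$.
\end{enumerate}
Then $o\mid o'$.
\end{lemma}

\begin{proof}
We first show, by standard arguments from decision tree complexity (see \cite{BW}), that each function $f$ in (b) depends on a number of elements of $\Omega$ bounded in terms of $c$. Every move is a disjoint union of moves of bounded size, since moves correspond to zero-sum sequences over $(\Z/o'\Z)^{lc}$. So a move at $\sigma$ that changes $f$ contains a move of bounded size that changes $f$, namely a union of at most $d$ of these pieces. By a theorem of Nisan and Szegedy \cite{NS}, a Boolean function of degree at most $d$ has block sensitivity at most $2d^2$, so there are at most $2d^2$ disjoint moves at $\sigma$ that change $f$. Taking a maximal disjoint family of such moves of bounded size, we find for every $\sigma$ a \emph{certificate}: a set of at most $s=s(c)$ values of $\sigma$ which determine $f(\sigma)$.

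Let $c^*\ge2s+c^2$. Then any $2s$ prescribed values extend to a member of the coset, so every certificate for $f=0$ conflicts with every certificate for $f=1$. To evaluate $f(\sigma)$, repeatedly inspect all positions of some certificate for $f=1$ that is consistent with the values seen so far. If $f(\sigma)=0$, then each round reveals a new position of the certificate of $\sigma$. So $f(\sigma)$ is known after $s$ rounds, and $f$ depends on at most $(l+1)^{s^2}$ elements.

Let $J_\pi\subset\Omega$ be the union of these sets over all $\eps$. By the sunflower lemma \cite{ER} there are an $\alpha=\alpha(c,c')>0$ and, for large $w$, at least $w^\alpha$ indices $\pi$ for which $J_\pi=J\cup P_\pi$, where $J$ and the petals $P_\pi$ are pairwise disjoint. Let $v$ be a large multiple of $o$ depending on $c$ and $c'$, and choose disjoint sets $Z_1,\dots,Z_v$ of such indices, each of size $z=\lfloor w^\alpha/v\rfloor$.

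For $E\in Z_1\times\dots\times Z_v$, regarded as a subset of $\Pi$, take $\eps$ and $\sigma$ from (c). Outside $\bigcup_{\pi\in E}J_\pi$, change groups of $o'$ equal nonzero values within one class to $0$ as long as possible. By (c), the resulting map $\sigma_E$ still satisfies $\eps(\sigma_E)=E$, and it has at most $c^3$ further nonzero values outside $\bigcup_{\pi\in E}J_\pi$. Enumerate each petal, and call the list of the classes and of the $\sigma_E$-values of its elements its \emph{type}. By the pigeonhole principle there is a family $\mathcal F\subset Z_1\times\dots\times Z_v$ on which the following data are constant: the map $\eps$, the restriction of $\sigma_E$ to $J$, the further nonzero values with their positions, and the type of the $a$-th petal for each $a\in[1,v]$. For large $w$, the density of $\mathcal F$ is at least $z^{-c''}$, where $c''$ does not depend on $v$.

We pin the coordinates one at a time, in the spirit of the spreadness arguments of \cite{ALWZ}. First pin each coordinate not having the most frequent type to its most frequent value. Then repeatedly pin the pair (coordinate, value) of largest frequency. No step decreases the density in the remaining product, and a step with frequency at least $z^{-1/2}$ multiplies it by at least $z^{1/2}$. So there are at most $2c''$ steps of the latter kind. If $v$ is large, we therefore reach a stage at which all frequencies are below $z^{-1/2}$, all unpinned coordinates have the same type, and their number $v'$ satisfies $v'\equiv o'\pmod{oo'}$.

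For $E$ in the remaining family, change $\sigma_E$ to $0$ on the $v'$ unpinned petals. The result $\sigma^-$ lies in the coset, because $o'\mid v'$, and does not depend on $E$. Let $\pi\in\Pi$. The set $J_\pi$ meets boundedly many petals. So there is an $E$ in the family whose unpinned coordinates differ from $\pi$ and have petals disjoint from $J_\pi$. Then $\sigma^-$ and $\sigma_E$ agree on $J_\pi$. Hence $\eps(\sigma^-)$ is the set of pinned values, and (a) gives $o\mid v-v'$. Thus $o\mid o'$.
\end{proof}

\section{Proof of the main theorem}\label{s6}

\centerline{\it Throughout this section, $\{\Gamma,\Gamma'\}=\{G,G'\}$, $k\in\N$ is fixed,}
\centerline{\it and $n_1\ge\dots\ge n_k$ are the $k$ largest invariant factors of $\Gamma$.}
\medskip

Our goal is the following statement.

\begin{proposition}\label{top}
The group $\Gamma'$ has a subgroup of order at least $n_1\cdot\ldots\cdot n_k$ that is generated by $k$ elements.
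\end{proposition}

\medskip\noindent
{\bf The parameters.} Let $m$ be the largest power of $p$ with $\rr_m(\Gamma)\to\infty$. We work in the free case and take $\Delta_1>k$. For a fixed $u^0\in\Z^t$, the fixed $u\in\N_0^t$ for which $(u-u^0)\cdot b$ is bounded form an antichain. Hence
\begin{equation}\label{finite}
\{u\in\N_0^t\mid (u-u^0)\cdot b=O(1)\}\ \text{ is finite and independent of }\Delta_1,\dots,\Delta_t .
\end{equation}
Fix a prime $\ell>4\Theta+n$. We prescribe that the $i$-th largest of the $b_j$, where ties up to $O(1)$ are broken in advance, has $\ell$-adic valuation $i-1$. Having chosen $b$, fix multiples $w_1,\dots,w_k$ of $n$, each large in terms of $b$ and of the previous ones. Let $w=\sum w_i$, and split $[1,w]$ into consecutive intervals $\Pi_i$ with $|\Pi_i|=w_i$. Let
\[
\cT=\Big\{\eps\in\{0,1\}^w\ \Big|\ n_i\text{ divides }\sum_{\pi\in\Pi_i}\eps_\pi\text{ for all }i\in[1,k]\Big\}.
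\]
By a diagonal argument we can choose numbers $\tau_\pi\in\N-1/n_i$, for $\pi\in\Pi_i$, with
\[
\ell^t\mid n\tau_\pi,\qquad \tau_w\to\infty,\qquad \tau_{\pi+1}=o(\tau_\pi),
\]
and with $\tau_1=o(|u\cdot b|)$ for every fixed $u\in\Z^t$ for which $u\cdot b$ is unbounded. Thus in an expression $u\cdot b+\eps\cdot\tau+O(1)$ with fixed rational vectors $u$ and $\eps$, the vector $\eps$ is unique. We have two further properties.
\begin{enumerate}
\item[(G3)] If $(u-u')\cdot b=\eps\cdot\tau$ with $u\in\Z^t$, $|u|\le\Theta$, $u'\in\N_0^t$, and bounded $\eps\in\Z^w$, then $u=u'$.
\item[(G4)] If $u\in\cU^+$ is bounded and $u\cdot b\le s(j)+O(\tau_1)$, then $u\cdot b\le s(j)$.
\end{enumerate}
For (G3), go through the $b_i$ in decreasing order. At each stage $u_i'\le2\Theta+1$ for reasons of size, and $u_i'\equiv u_i\pmod\ell$. For (G4), write $s(j)=b_1+\dots+b_i$. We may assume that $u\cdot b-s(j)$ is bounded, which leaves finitely many $u$ by \eqref{finite}. Unless $u$ is the indicator vector of $[1,i]$, its support is $[1,a]$ with $a<i$, and $u_h\ge2$ for some $h\le a$. Then $u\cdot b-s(j)\le\Oa(1)-\Delta_h+\Delta_{a+1}+\dots+\Delta_t<0$, since $\Delta_t,\dots,\Delta_1$ increase rapidly.

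\medskip\noindent
{\bf The sets of lengths.} We may choose the elements $z$ and $g_{i,a}$ together with elements $f_1,\dots,f_k\in\Gamma$ of orders $n_1,\dots,n_k$ so that all of them are independent. For $\pi\in\Pi_i$ let $I_\pi$ be a set of $\tau_\pi+1/n_i$ elements $g_{1,a}$, these sets being pairwise disjoint, and let $x_\pi=f_i+\sum_{g\in I_\pi}g$. For $\eps\in\cT$ and $j\in[1,m-1]$, let $W_{j,\eps}$ arise from $W_j$ by replacing $\prod_{g\in I_\pi}g$ with $x_\pi$ for all $\pi$ with $\eps_\pi=1$. For large multiples $N$ of $n$, let
\[
L_N=\LL\big(W_{1,\mathbf 1}W_1^{N-1}\big),\qquad\text{where }\mathbf 1=(1,\dots,1).
\]
The atoms that can occur are pure powers, the $W_{j,\eps}$, and the products of $n_i$ of the sequences $x_\pi\prod_{g\in I_\pi}g^{m-1}$ with $\pi\in\Pi_i$. Give $x_\pi$ the weight $1/n_i-|I_\pi|(m-1)/m$ and every other element $g$ the weight $1/\ord(g)$. Then $W_{j,\eps}$ has weight $1+\xi(j)\cdot b-\eps\cdot\tau$, and all other atoms have weight $1$. If a factorization contains $N$ atoms of the form $W_{1,\eps}$, then it contains no others, as one sees by counting the elements of $I_\pi$. It follows that $\min L_N=N$, that $\max L_N=N\kk(W_1)-\mathbf 1\cdot\tau$, and that the hypotheses of Lemma \ref{extract} hold with
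\[
\Sigma^\pm=\{0\}\cup\{u\cdot b-\eps\cdot\tau\mid u\in\cU^\pm\setminus\{0\},\ \eps\in\cT\}.
\]
Factorizations containing $W_{1,\eps}W_{m-1}$ show that
\begin{equation}\label{window}
b_1-\eps\cdot\tau\in\max L_N-L_N\qquad\text{for all }\eps\in\cT .
\end{equation}
These numbers and $0$ are the only elements of $\Sigma^+$ up to $b_1+O(\tau_1)$.

We apply Lemma \ref{extract} to $\Gamma'$. Case (a) is impossible, as $\exp(\Gamma')$ is bounded. We fix $N$, $B$, and $A$ as in case (b), and set $X=\supp(A)$. For fixed $j$ and $l\in\LL(A^j)$, both $l-j$ and $2(l-j)$ lie in $\Sigma^-$, and hence $l-j\in\cU^-\cdot b$. So Proposition \ref{structure} applies to $A$, and $m[A]=0$ by Lemma \ref{layer}.

\begin{lemma}\label{basis}~
\begin{enumerate}
\item $\kk(A)=\kk(W_1)$, and $\ee(j)=\eta(j)\cdot b$ with $n\eta(j)\in[0,n-1]^t$ for all $j\in\Z/n\Z$.
\item There is an independent set $\cE\subset X$ consisting of $b_i+O(1)$ elements of order $q_i$ for each $i\in[1,t]$. It generates a subgroup $K\subset\Gamma'$ whose index is bounded independently of $w_1,\dots,w_k$.
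\item For $j\in\Z/n\Z$ there are sequences $Y_j$ over $X$ of bounded length, with $Y_0$ empty and $\mathsf h(Y_j)=\Oa(1)$, such that $Y_j\prod_{\chi\in\cE}\chi^{\ord(\chi)\{-j/\ord(\chi)\}}$ has class $j[A]$, and $Y_j\prod_{\chi\in\cE}\chi^{\ord(\chi)-1}$ has only $\Oa(1)$ disjoint nonempty zero-sum subsequences.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (G3), the vectors $u$ in Proposition \ref{structure}.1 lie in $\cU^+$. So $\eta(j)\ge0$, and Proposition \ref{structure} and (G4) give $\ee(j)+\ee(-j)\le s(j)$. Since $\ee(1)\ge\xi(1)\cdot b$, we have equality throughout \eqref{average}. Thus $\ee(j)+\ee(1-j)=\ee(1)=\xi(1)\cdot b$, and (G1) gives $\eta(j)\le\xi(1)$.

2 and 3. We have $\kk(\NF([A]))=\xi(1)\cdot b+O(1)$. On the other hand, $|E_h|\le\rr_{p^h}(\Gamma')+O(1)$, and so by Proposition \ref{ranks}
\[
\kk(\NF([A]))\le\sum_{x\in E_1}\big(1-p^{-h(x)}\big)=\sum_h(p^{1-h}-p^{-h})|E_h|\le\xi(1)\cdot b+O(1).
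\]
Hence $|E_h|=\rr_{p^h}(\Gamma')+O(1)$ for all $h$, and all but boundedly many $x\in E_1$ have order $p^{h(x)}$ and multiplicity $p^{h(x)}-1$ in $\NF([A])$. Let $\cE$ be the set of these $x$, and let $Y$ be the remaining part of $\NF([A])$. For $j\in[0,n-1]$, the sequence $\NF(j[Y])D_{j[Y]}Y^{n-j}$ has class zero. So it is a product of atoms of cross number $1$, none of which lies in $\NF(j[Y])$. Therefore $\NF(j[Y])$ has bounded length.

Remove from $\cE$ the elements occurring in these normal forms, the elements whose order is not among the $q_i$, and one element from the support of $\NF(c)$ for each $c\in\cQ$ for which this is possible. Then $\cE$ is independent in $\Gamma'$, and each $\chi\in\cE$ has multiplicity congruent to $-j$ in $\NF(j[A])$. Let $Y_j$ be the product of $D_{j[A]}$ and the part of $\NF(j[A])$ outside $\cE$, where $D_0$ is empty. The last assertion follows from Proposition \ref{structure}.2. None of the bounds involves $w_1,\dots,w_k$.
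\end{proof}

\medskip\noindent
{\bf Blocks.} The \emph{members} are the $N$ atoms of a shortest factorization of $B$, together with an unlimited supply of copies of $A$. A \emph{block} is a sequence $S$ of terms of members whose sum lies in $K$. It has a unique completion to a zero-sum sequence $\widehat S=S\prod_{\chi\in\cE}\chi^{v_\chi(S)}$ with $v_\chi(S)\in[0,\ord(\chi)-1]$. We set
\[
\kappa(S)=\sum_{\chi\in\cE}\frac{v_\chi(S)}{\ord(\chi)}\qquad\text{and}\qquad\lambda(S)=\max\LL(\widehat S)-\kappa(S).
\]
Then $0\le\lambda(S)+\kappa(S)\le|S|$, and $\lambda(SP)-\lambda(S)=\Oa(|P|+\kappa(P))$ for disjoint blocks $S$ and $P$. A block $P$ of bounded length is called \emph{small} if $\kappa(P)=O(\tau_1)$, and \emph{light} if $\kappa(P)=O(1)$. For families of blocks these bounds are meant uniformly. The \emph{value} of a partition into blocks $S_i$ is $\sum_i\lambda(S_i)$.

Completions can be taken from the pure powers of $A^{jn}$. So Lemma \ref{extract}(b) and \eqref{size} give the following facts.
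\begin{enumerate}
\item[(P1)] For bounded $c$, the partitions of a product of $c$ members into $\Oa(c)$ blocks have values $c+u\cdot b-\eps\cdot\tau$ with $u\in\Z^t$, $|u|=\Oa(c)$, and $\eps\in\{0,1\}^w$.
\item[(P2)] Every partition of $B$ has its value in $\max\LL(B)-\Sigma^+$. If $Q$ is a product of small blocks $P_i$, then $\lambda(Q)=\sum_i\lambda(P_i)$, and every partition of $Q$ has its value in $\lambda(Q)-\Sigma^+$.
\end{enumerate}
To see the second part of (P2), split off the $\widehat{P_i}$ and a supply of pure powers from $BA^{jn}$, one at a time. Each step lowers the largest attainable length by $O(\tau_1)$, and hence not at all. So the values of the partitions of $Q$ lie in $\sum_i\lambda(P_i)-\Sigma^+$. For the same reason, merging the $P_i$ one at a time does not change the value.

For a block $S$ and $j\in\Z/n\Z$, we take $Y_j$ from new copies of $A$ and set
\[
\mu(S,j)=\kk(Y_j)-\lambda(SY_j),\qquad \varphi(S,j)=\kappa(SY_j)-\kappa(Y_j).
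\]
Then $\varphi(S,0)=\kappa(S)$ and $\sum_j\varphi(S,j)=0$. Let $\theta(S)=1+\max_j\max\LL(\widehat{SY_j})$. By Lemma \ref{basis},
\begin{equation}\label{mu}
\mu(S,j)=\ee(j)+\varphi(S,j)+\Oa(\theta(S))\qquad\text{and}\qquad\theta(S)\le|S|+\Oa(1).
\end{equation}
\begin{enumerate}
\item[(P3)] Let $S_1,\dots,S_c$ be disjoint blocks with $c=\Oa(1)$, and let $A^{c'}$, with $n\mid c'$ and $c'=\Oa(1)$, be a further block which is divisible by $Y_{j_1}\cdot\ldots\cdot Y_{j_c}$. If each $Y_{j_i}$ is moved from $A^{c'}$ to $S_i$, then the value of these $c+1$ blocks becomes
\[
c'\kk(A)-\sum_i\mu(S_i,j_i)-\ee\Big(-\sum_ij_i\Big).
\]
\end{enumerate}
This follows from Proposition \ref{structure}.1. Now let $S$ be a block lying in $c$ members, where $c$ is bounded. By (P1) and (P3),
\[
\mu(S,j)-\ee(j)-\mu(S,0)=u(S,j)\cdot b+\eps(S,j)\cdot\tau
\]
with $u(S,j)\in\Z^t$, $|u(S,j)|=\Oa(c)$, and $\eps(S,j)\in\{0,\pm1\}^w$. We say that $S$ \emph{owns} $\pi$ if $\eps_\pi(S,j)\ne0$ for some $j$. Disjoint blocks cannot own the same index, since the two changes can be made independently, while (P1) allows only two values of $\eps_\pi$. Let $\gamma(S,j)=u(S,j)-\frac1n\sum_{j'}u(S,j')$. Then \eqref{mu} gives
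\begin{equation}\label{digits}
\varphi(S,j)=\gamma(S,j)\cdot b+\sum_{\pi\text{ owned by }S}\alpha_\pi\tau_\pi+\Oa(\theta(S))
\end{equation}
with bounded $\alpha_\pi\in\frac1n\Z$. If $c=\Oa(1)$, then $\gamma(S,j)$ is uniquely determined by (G1).

\begin{lemma}\label{one}
There is a constant $c$ such that any $c$ terms of a single member contain a nonempty block $P$ with $\kappa(P)\le c$.
\end{lemma}

\begin{proof}
Otherwise some member has a subsequence of unbounded length without a nonempty light block. Take many disjoint pieces $R$ of this subsequence, each of large fixed length, and give each its own copies of the $Y_j$. For at most $w$ pieces does a block of some $RY_j$ own an index. For only boundedly many pieces is there a light block $SY'$ with $S\mid R$ nonempty and $Y'\mid Y_j$, because $n$ such sequences $S$ with the same $Y'$ would form a light block. Let $R$ be a piece of neither kind.

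By \eqref{digits}, on the blocks of $RY_j$ the function $\kappa$ stays within $O(1)$ of a set of cardinality $\Oa(1)$. Let $S\mid R$ be a block. A factorization of $\widehat{SY_j}$ consists of completions of blocks, and $\kappa$ is additive on unions of these blocks. Only $\Oa(1)$ of them miss $S$, and the others have unbounded $\kappa$. Hence $\theta(S)=\Oa(1)$. By \eqref{digits} again, $n\kappa(S)=u\cdot b+u_0$ with $|u|,|u_0|=\Oa(1)$. As $R$ contains many disjoint nonempty blocks, Lemma \ref{ward}, applied to $K$, and (G2) give a nonempty block $S\mid R$ with $\kappa(S)=0$. This is a contradiction.
\end{proof}

So every member can be written as $Z=Z^\circ J_Z$, where $Z^\circ$ is a block of bounded length and $J_Z$ is a product of light blocks. Let $Q$ be a product of boundedly many members $Z$. Move the light blocks one at a time from $Q$ to a second block. Each step changes the value by $O(1)$, and by (P1) there are only boundedly many values. Hence
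\begin{equation}\label{slide}
\max\LL(Q)=\sum_Z\lambda(J_Z)-\kappa\Big(\prod_ZZ^\circ\Big)+O(1).
\end{equation}
In particular, $\lambda(J_Z)=\kappa(Z^\circ)+O(1)$. The largest possible value of $\kappa$ is $\kappa(Y_1)=\kk(A)+O(1)$. We call $Z$ \emph{full} if $\kappa(Z^\circ)\ge\kk(A)-3\tau_1$. In this case $v_\chi(Z^\circ)=\ord(\chi)-1$ for all but $O(\tau_1)$ elements $\chi\in\cE$. The atom $A$ is full: zero-sum sequences over $X$ of bounded length have class zero, so $\widehat{A^\circ}$ has class $[A]$.

\begin{lemma}\label{homog}
There is an absolute constant $T\ge2$ with the following property. Consider $Tn^2$ terms of full members that are congruent modulo $K$. Suppose that the function $\gamma(S,\cdot)$ is the same for all sets $S$ of $n$ of these terms, and the same for all sets of $n^2$ of them. Then any $n^2$ of them form a small block $S$, and $\kappa(S)=\Oa(1)$ if $S$ owns no index.
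\end{lemma}

\begin{proof}
For disjoint blocks $S'$ and $S''$ of length $\Oa(1)$, compare $\lambda(S'S'')$ with $\lambda(S')+\lambda(S'')$. By (P1), \eqref{digits}, and (G1) we get $\gamma(S'S'',0)\equiv\gamma(S',0)+\gamma(S'',0)$ modulo $\Z^t$. So the common function $\gamma(j)$ of the blocks of length $n^2$ has integral values. Its mean is zero, and by \eqref{digits} it suffices to show that it vanishes. Assume to the contrary that $\gamma_i(j^*)\le-1$ for some $i$ and $j^*$.

Let $S^*=S_1\cdot\ldots\cdot S_T$ be the product of all the given terms, where $|S_a|=n^2$. Take the members containing them, and add copies of $A$ until their number is divisible by $n$. As they are full, their product has the form $S^*S'J$, where $S^*S'$ is a small block and $J$ is a product of light blocks. By (P2) and (P3),
\[
d(j,j')=\lambda(S^*S')+\mu(S^*,j)+\mu(S',j')+\ee(-j-j')\in\Sigma^+ .
\]
By (P1) and (G3), $d(j,j')=u^{j,j'}\cdot b-\eps^{j,j'}\cdot\tau$ with bounded $u^{j,j'}\in\cU^+$. Since $\varphi$ has mean zero, $\sum_{j,j'}d(j,j')=3n\sum_j\ee(j)+O(\tau_1)$. Hence \eqref{finite} and Lemma \ref{basis}.1 bound all $u^{j,j'}$ by an absolute constant that does not depend on $T$. Looking at the differences $d(j,0)-d(0,0)$, we get such a bound for $\gamma(S^*,0)$ as well.

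In the partition belonging to $d(0,0)$, replace $S^*$ by the blocks $S_1Y_{j^*},\dots,S_TY_{j^*}$. This gives an element $u\cdot b-\eps\cdot\tau$ of $\Sigma^+$, where by (P3), \eqref{mu}, \eqref{digits}, (G1), and (G3)
\[
u=u^{0,0}-\gamma(S^*,0)+T\big(\eta(j^*)+\gamma(j^*)\big)+\eta(-Tj^*)\in\cU^+ .
\]
But $\eta_i(j^*)+\gamma_i(j^*)\le-1/n$, so $u_i<0$ if $T$ is a sufficiently large absolute constant.
\end{proof}

\begin{lemma}\label{full}
Every member is full.
\end{lemma}

\begin{proof}
Let $n_0=n^2$. Call a block $P$ \emph{absolutely light} if $|P|=n_0$ and $\kappa(P)=\Oa(1)$, with the constant of Lemma \ref{homog}. If such a $P$ and a disjoint block $S$ lie in $\Oa(1)$ members, then
\begin{equation}\label{exact}
\lambda(SP)=\lambda(S)+\lambda(P)
\end{equation}
by (P1) and (G1), the difference being $\Oa(1)$. We use Ramsey's theorem, colouring terms by their classes modulo $K$, and blocks of $n$ or $n_0$ terms by $\gamma$ and by the set of indices they own. In a large homogeneous set no index is owned. So by Lemma \ref{homog} every full member is a product of absolutely light blocks and a remainder of bounded length. Enumerate the terms of each remainder.

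Now apply Ramsey's theorem to members, using the above colourings for each position in the remainders. Among sufficiently many full members we find $2n_0$ such that the product of any $n_0$ of them is a product of absolutely light blocks, and such that the maximal factorization length of a product of $i$ of them is a number $f(i)$ depending only on $i$. The function $f$ is superadditive, and $f(i+n_0)=f(i)+f(n_0)$ for $i\le n_0$ by \eqref{exact}. So $f^*(i)=if(n_0)/n_0-f(i)$ is a subadditive function on $\Z/n_0\Z$. By (P2) and \eqref{slide}, the number
\[
f^*(i)+f^*(-i)=f(n_0)-f(i)-f(n_0-i)
\]
lies in $\Sigma^+$ and equals $s(i)+O(\tau_1)$. By (P1), (G3), and (G4) it is at most $s(i)$. Thus \eqref{average} gives $f(n_0)\le n_0\kk(A)$.

Hence all but boundedly many full members of $B$ can be arranged in groups of $n_0$, each group being a product of light blocks of total value at most $n_0\kk(A)$. Split off these light blocks, and those of $J_Z$ for each of the other members $Z$ of $B$, as in the proof of (P2). Since $X$ is an LCN-set, what remains contributes at most $\sum|Z^\circ|$ to $\max\LL(B)$. So each of the other members contributes at most $\kappa(Z^\circ)+O(1)$. If $a$ members are not full, then
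\[
N\kk(A)-2\tau_1\le\max\LL(B)\le N\kk(A)+O(1)-a\big(3\tau_1-O(1)\big),
\]
and therefore $a=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
Call two elements of $\Gamma'$ (that is, two sequences of elements) equivalent if their difference lies in $K$ and has $O(\tau_1)$ nonzero coordinates with respect to $\cE$. The equivalence classes form a group whose exponent divides $n$. The terms in Lemma \ref{homog} are pairwise equivalent. Since the number of possible functions $\gamma$ is absolutely bounded, Ramsey's theorem and Lemma \ref{full} show that the classes of all terms generate a finite group $V$ whose order is bounded \emph{independently of} $w_1,\dots,w_k$. From now on, ``class'' means an element of $V$. A sequence of terms of bounded length is a small block if and only if the sum of its classes is zero.

\smallskip
{\it Step 1. Reduction to boundedly many terms.}
Let $\eps\in\cT$. By \eqref{window}, $B$ has a partition of value $\max\LL(B)-(b_1-\eps\cdot\tau)$. By Lemmas \ref{homog} and \ref{full} and Ramsey's theorem, we can split off light blocks one at a time until all blocks have bounded length. By (P2), this does not change the value. By \eqref{digits}, a small block that is not light owns an index, so there are at most $w$ such blocks. Merging $n$ blocks of the same nonzero class raises the value by more than $O(\tau_1)$, and by (P2) this cannot be done twice. So fewer than $2n|V|$ blocks are not small.

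Choose $Y\mid B$ of bounded length such that $Y$ contains the blocks that are not light, for all $\eps\in\cT$, and $BY^{-1}$ is a product of light blocks. For given $\eps$, merge the light blocks of its partition and then split off those of $BY^{-1}$, always one at a time. Also merge the small blocks that are not light. The value stays the same. Let $l=2n|V|+2$. A \emph{configuration} is a map $\sigma$ from the terms of $Y$ to $[0,l]$ whose fibres $S_0,\dots,S_l$ are blocks. We have shown that there are numbers
\[
d(\sigma)=d_0+\sum_a\kappa(S_a)+O(1)\in\Sigma^+,
\]
where $d_0$ does not depend on $\sigma$, such that every $b_1-\eps\cdot\tau$ with $\eps\in\cT$ equals $d(\sigma)$ for a configuration $\sigma$ with $S_0$ empty. We call this $\sigma$ the \emph{witness} of $\eps$.

\smallskip
{\it Step 2. A formula for $d(\sigma)$.}
Call a class, and its terms, \emph{frequent} if it contains at least $3n^2$ terms of $Y$. By (P2), $\kappa$ is additive up to $O(1)$ on disjoint small blocks of $Y$. So after discarding boundedly many $\chi\in\cE$ we have
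\begin{equation}\label{carry}
\sum_av_\chi(P_a)<\ord(\chi)\quad\text{for all disjoint small blocks }P_a\text{ of }Y .
\end{equation}
Fix one of the remaining $\chi$. By \eqref{carry}, each frequent class contains at least $2n^2$ terms any $n$ of which form a block with $v_\chi=0$. Call these terms typical. Differences of typical terms of one class have $\chi$-coordinate zero. For a frequent term $x$, let $v_\chi(x)$ be the value of $v_\chi$ on $x$ together with $n-1$ other typical terms of its class. Then \eqref{carry} gives $\sum_xv_\chi(x)<\ord(\chi)$. It also shows that a relation between frequent classes, evaluated on typical terms, has $\chi$-coordinate zero, because after reduction modulo $n$ it is realized by $n$ disjoint blocks. Hence every block $S$ of $Y$ satisfies
\[
v_\chi(S)\equiv u_\chi(S)+\sum_{x\text{ frequent in }S}v_\chi(x)\pmod{\ord(\chi)},
\]
where $u_\chi(S)\in[0,\ord(\chi)-1]$ depends only on the class of $S$ and on its terms that are not frequent.

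The \emph{context} of a configuration consists of the classes of its fibres and of its values on the terms that are not frequent. We only consider contexts of witnesses, so that $u_\chi(S_0)=0$. Within one context,
\begin{equation}\label{formula}
d(\sigma)=d_1-\#\Big\{(\chi,a)\ \Big|\ a\in[1,l],\ u_\chi(S_a)+\sum_{x\text{ frequent in }S_a}v_\chi(x)\ge\ord(\chi)\Big\}+O(1),
\end{equation}
where $d_1$ is constant.

Let the \emph{mass} of a frequent term $x$ be the number of $\chi$ with $v_\chi(x)\ne0$. It is $O(\tau_1)$, since $x$ lies in a small block. So within a context we have $d(\sigma)=b_1-\eps(\sigma)\cdot\tau$ with $\eps(\sigma)\in\cT$. By \eqref{digits}, $n$ terms of one class having mass $\gtrsim\tau_\pi$ form a block that owns an index in $[1,\pi]$. For $i\in[1,k]$ let $\Omega_i$ be the set of frequent terms of mass $\gtrsim\tau_{\max\Pi_i}$, and let $\Omega_0=\emptyset$. It follows that
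\begin{equation}\label{mass}
|\Omega_i|\le n(w_1+\dots+w_i+|V|).
\end{equation}
By \eqref{formula}, within a context the coordinates of $\eps(\sigma)$ in $\Pi_1\cup\dots\cup\Pi_i$ depend only on the restriction of $\sigma$ to $\Omega_i$.

\smallskip
{\it Step 3. A filtration of $V$.}
For $i\in[0,k]$ let $V_i$ be generated by the frequent classes with at least $ln$ terms outside $\Omega_i$. Thus $V_0\supset\dots\supset V_k$. Fix $i\in[1,k]$, and let $o'=\exp(V_{i-1}/V_i)$. We show that $n_i\mid o'$ by applying Lemma \ref{core} with $\Pi=\Pi_i$, $o=n_i$, and $d=n$.

Let $\Omega$ consist of those terms of $\Omega_i\setminus\Omega_{i-1}$ whose class has at least $\max\{c^*,ln\}$ terms in $\Omega_i\setminus\Omega_{i-1}$. These classes lie in $V_{i-1}$. Each witness determines a context, a restriction to $\Omega_i\setminus\Omega$, and a coset of maps on $\Omega$. By \eqref{mass}, the number of such triples is bounded independently of $w_i,\dots,w_k$, and $|\Omega|\le w_i^2$. Every map in the coset extends to a configuration with the given context and the given restriction. Indeed, changing the witness within the coset alters the classes of $S_1,\dots,S_l$ by elements of $V_i$, and this can be corrected by redistributing terms outside $\Omega_i$. So each triple yields a map from its coset to the subsets of $\Pi_i$, namely $\sigma\mapsto\{\pi\in\Pi_i\mid\eps_\pi(\sigma)=1\}$.

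Condition (a) of Lemma \ref{core} holds because $\eps(\sigma)\in\cT$. Condition (b) follows from \eqref{formula}: each pair $(\chi,a)$ involves fewer than $n$ terms $x$ with $v_\chi(x)\ne0$, and the $\tau_\pi$ have different orders of magnitude. For (c), use the witnesses of the vectors supported on $\Pi_i$. By \eqref{formula}, moving terms of $\Omega$ to $S_0$ cannot lower $d(\sigma)$ by more than $o(\tau_{\max\Pi_i})$. So it cannot increase the restriction of $\eps(\sigma)$ to $\Pi_1\cup\dots\cup\Pi_i$ in the lexicographic order, and (c) follows. As $w_i$ is large in terms of $b$ and $w_1,\dots,w_{i-1}$, Lemma \ref{core} gives $n_i\mid o'$.

For each $i$ choose an element of $V_{i-1}$ whose order modulo $V_i$ is at least $n_i$. These $k$ elements generate a subgroup of $V$ of order at least $n_1\cdot\ldots\cdot n_k$. Their representatives in $\Gamma'$ generate a subgroup that is at least as large.
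\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume to the contrary that the theorem is false, and let $G$ and $G'$ be the sequences of groups chosen in Section \ref{s2}. The order of a subgroup generated by $k$ elements is at most the product of the $k$ largest invariant factors of the ambient group. Applying Proposition \ref{top} in both directions, we see that for every fixed $k$ these products agree for $G$ and $G'$. So, for every fixed $k$, the two groups have the same $k$ largest invariant factors. Hence $\rr_q(G)=\rr_q(G')$ for every prime power $q\mid n$ for which both numbers are bounded. By Proposition \ref{ranks} the same holds for all other prime powers $q\mid n$. Therefore $G\cong G'$, a contradiction.
\end{proof}

\end{document}
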